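\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ind{\mathop{\rm Ind}\nolimits}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}

\title{Odd theta characteristics and finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
In 1971 Atiyah \cite{At} and Mumford \cite{Mum} explained, one by topology and the other by algebra, why a theta characteristic on a compact Riemann surface has a parity which survives deformation. Atiyah also showed that every automorphism preserves some theta characteristic. Whether a whole group $G$ of automorphisms preserves one is a question in group cohomology, and it has been studied in \cite{Dol}, \cite{KS} and \cite{BD}.

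Those methods do not say whether an invariant characteristic is even or odd. Braden and Disney-Hogg \cite{BD} determined which Hurwitz curves with simple automorphism group have a unique invariant characteristic, but had to leave its parity undetermined. Computer calculations in \cite{BrD} led to the conjecture that it is even for the modular curves $X(p)$. Disney-Hogg \cite{DH} has recently settled both cases. His theorem concerns a perfect group with Schur multiplier $\Z_2$ and quotient of genus zero, under a condition on the branching, and its conclusion is always that the parity is even. To our knowledge the problem for a general action has remained open, as has the question of which groups can preserve an odd characteristic.

Two classical examples show what can happen. The simple group of order $168$ preserves a single characteristic on the Klein quartic. It is even, and the $28$ odd ones form one orbit. On an elliptic curve the trivial bundle is the only odd characteristic, so every automorphism preserves it.

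Here we solve the problem for all finite groups and all actions. Theorems \ref{even} and \ref{odd} give the parity of every invariant characteristic, and Section \ref{count} counts the odd ones. It turns out that the elliptic curve is essentially the only source of odd examples. We prove in Theorem \ref{class} that {\it $G$ preserves an odd theta characteristic on some compact Riemann surface if and only if its Sylow $2$-subgroup acts faithfully on an elliptic curve, in such a way that the character on the holomorphic differential extends to $G$.} So although every finite group preserves an even characteristic on some surface, the symmetric group $S_4$, the quaternion group and $\Z_2^4$ never preserve an odd one. The only nonabelian simple groups which do are $PSL(2,q)$ with $q\equiv\pm3$ mod $8$.

Our tool is the holomorphic Lefschetz formula, combined with Serre duality. This was applied to a single involution by Beauville \cite{Beau}, and the case of a group of odd order is contained in Serre's theorem on coverings with odd ramification \cite{Ser}. The new restrictions arise because the parity can be calculated separately from each conjugacy class of involutions, and all the answers must agree.

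In the final section we find the analogue of Hurwitz's bound $84(g-1)$. At most $30(g-1)$ automorphisms of a surface of genus $g>1$ can preserve an odd characteristic, and equality holds for infinitely many $g$.

\section{Invariant theta characteristics}\label{inv}
Let $S$ be a compact connected Riemann surface of genus $g$ with canonical bundle $K$. A {\it theta characteristic} is a line bundle $L$ with an isomorphism $L^2\cong K$, and its parity is
$$\sigma(L)=\dim H^0(S,L) \bmod 2.$$
We need two facts from \cite{At} and \cite{Mum}. First, theta characteristics correspond to spin structures, and $\sigma$ is an invariant of spin cobordism. Secondly, identify line bundles $\xi$ such that $\xi^2$ is trivial with classes in $H^1(S,\Z_2)$. Then
\begin{equation}
\sigma(L)+\sigma(L\xi_1)+\sigma(L\xi_2)+\sigma(L\xi_1\xi_2)=(\xi_1,\xi_2)
\label{quad}
\end{equation}
where the right hand side is the intersection form.

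Let a finite group $G$ act faithfully and holomorphically on $S$, with quotient $\pi:S\rightarrow\Sigma$ of genus $h$. Choose a point $x_j\in S$ over each of the $r$ branch points. Its stabilizer $G_j$ is cyclic, of order $m_j$ say, and we let $c_j$ be the generator which acts on the fibre $K_{x_j}$ as $e^{2\pi i/m_j}$. The standard presentation of the fundamental group of a punctured surface gives
\begin{equation}
c_1c_2\cdots c_r\in[G,G].
\label{rel}
\end{equation}

Suppose now that $L$ is {\it invariant}, so that $u^*L\cong L$ for all $u\in G$. Each $u$ has exactly two lifts to $L$ whose square is the natural action on $K$. The lifts form a central extension
$$1\rightarrow\{1,z\}\rightarrow\tilde G\rightarrow G\rightarrow1$$
where $z$ acts as $-1$. The inverse image of $G_j$ acts faithfully on the line $L_{x_j}$, so it is cyclic of order $2m_j$. We write $\gamma_j$ for the generator which acts as $e^{\pi i/m_j}$. It lies over $c_j$, and $\gamma_j^{m_j}=z$.

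The space $H=H^0(S,L)$ is a representation of $\tilde G$, and by Serre duality $H^1(S,L)$ is the dual representation. If $\gamma\in\tilde G$ lies over $u\ne1$, and acts as $\lambda_x$ on the fibre of $L$ at a fixed point $x$ of $u$, then the holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}
\tr(\gamma\vert H)-\tr(\gamma\vert H^*)=\sum_{u(x)=x}\frac{\lambda_x}{1-\lambda_x^2}.
\label{lef}
\end{equation}
For $u=1$ the left hand side is zero.

Let $\mu$ denote the group of roots of unity whose order is a power of $2$. The use of the determinant in the next proof is due to Disney-Hogg \cite{DH}.

\begin{prp}\label{char}
If $L$ is odd, there is a character $\psi:\tilde G\rightarrow\mu$ with $\psi(z)=-1$. Its square $\varphi=\psi^2$ is a character of $G$ which is injective on the Sylow $2$-subgroup of every stabilizer.
\end{prp}

\begin{prf}
Since $\dim H$ is odd, the character $\Lambda^{top}H$ takes the value $-1$ on $z$, and a suitable odd power $\psi$ of it has values in $\mu$. The Sylow $2$-subgroup of $\langle\gamma_j\rangle$ is cyclic and its involution is $z$, so $\psi$ is injective on it. Hence $\psi^2$ is injective on its quotient by $z$.
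\end{prf}

\section{Even ramification}
If some $m_j$ is even then $G$ contains an involution with a fixed point. A lift $\tau$ acts as $\pm i$ on the fibre at that point, so $\tau^2=z$. One such element is enough to determine the parity. We write $C(t)$ for the centralizer of $t$ in $G$.

\begin{thm}\label{even}
Let $t\in G$ be an involution, with or without fixed points, which has a lift $\tau$ such that $\tau^2=z$. Suppose $\tau$ acts as $\epsilon_xi$ on the fibre at a fixed point $x$. Then $\sum\epsilon_x$ is divisible by $4$ and $\sigma(L)=\frac14\sum\epsilon_x$ mod $2$.

If $\tau$ is conjugate to $\tau^{-1}$ in $\tilde G$, then $L$ is even. Otherwise
\begin{equation}
\sigma(L)=\frac{\vert C(t)\vert}{4}\sum_{j=1}^r\frac{\epsilon_j}{m_j}\ \bmod 2,
\label{par}
\end{equation}
where $\epsilon_j=\pm1$ if $m_j$ is even and $\gamma_j^{m_j/2}$ is conjugate to $\tau^{\pm1}$, and $\epsilon_j=0$ in all other cases.
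\end{thm}

\begin{prf}
The eigenvalues of $\tau$ on $H$ are $\pm i$, with multiplicities $h_{\pm}$ say. Formula (\ref{lef}) becomes
$$2i(h_+-h_-)=\frac i2\sum\epsilon_x,$$
and since $\dim H=h_++h_-$ this proves the first statement. If $\tau$ is conjugate to $\tau^{-1}$ then $h_+=h_-$.

Otherwise we collect the fixed points according to their image in $\Sigma$. The point $u(x_j)$ is fixed by $t$ precisely when $m_j$ is even and $u^{-1}tu=c_j^{m_j/2}$. If there is one such $u$ there are $\vert C(t)\vert$ of them, and they give $\vert C(t)\vert/m_j$ points. For a lift $\tilde u$ of $u$ we have $\tilde u^{-1}\tau\tilde u=\gamma_j^{\epsilon_jm_j/2}$, which acts on $L_{x_j}$ as $\epsilon_ji$. So each of these points has sign $\epsilon_j$.
\end{prf}

\section{Odd ramification}\label{oddram}
Suppose in this section that every $m_j$ is odd. If $\tilde G$ splits, a splitting gives an action of $G$ on $L$. Let $D_j$ be the orbit of $x_j$ and put $R=\sum_j\frac12(m_j-1)D_j$, so that $K(-2R)=\pi^*K_\Sigma$. The stabilizers act trivially on the fibres of the square of $L(-R)$. As they have odd order, they act trivially on the fibres of $L(-R)$ itself. Hence
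\begin{equation}
L\cong\pi^*\theta\otimes{\mathcal O}(R)
\label{desc}
\end{equation}
for a theta characteristic $\theta$ on $\Sigma$. An invariant function cannot have a pole of order less than $m_j$ at $x_j$, so the invariant part of $H$ is $H^0(\Sigma,\theta)$. Conversely, (\ref{desc}) defines an invariant characteristic for every $\theta$.

A Sylow $2$-subgroup of $G$ acts freely, so we begin with that case. By the {\it rank} of an abelian group we mean its minimal number of generators. If $P$ is an abelian $2$-group of rank two then $H_2(P,\Z)=\Lambda^2P$ is cyclic and non-zero. An unramified covering of a closed surface with group $P$ has a {\it class} $\sum a_k\wedge b_k\in\Lambda^2P$, where $a_k,b_k$ are the images in $P$ of standard generators of the fundamental group.

\begin{prp}\label{free}
Let $P$ be a $2$-group acting freely on $S$ and preserving $L$. If $\tilde P$ does not split then $L$ is even. If it splits, let $\theta$ be the resulting characteristic on $Y=S/P$. Then:
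\begin{enumerate}
\item if $P$ is cyclic and non-trivial, with character $\xi$ of order two, then $\sigma(L)=\sigma(\theta)+\sigma(\theta\xi)$;
\item if $P$ is abelian of rank two, then $L$ is odd if and only if the class of $S\rightarrow Y$ generates $\Lambda^2P$;
\item if $P$ is not abelian of rank at most two, then $L$ is even.
\end{enumerate}
\end{prp}

\begin{prf}
There are no fixed points, so (\ref{lef}) gives $H\cong H^*$ as representations of $\tilde P$. An irreducible representation of a $2$-group has even dimension unless it is a character, and a character occurs in $H$ as often as its inverse. So $\sigma(L)$ is the sum mod $2$ of the multiplicities of the characters with values $\pm1$ which send $z$ to $-1$. The kernel of such a character is a splitting, so if there is no splitting then $L$ is even.

In the split case we obtain
$$\sigma(L)=\sum_{\xi\in\Hom(P,\pm1)}\sigma(\theta\xi).$$
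Since $S$ is connected, $\Hom(P,\pm1)$ is a subspace of $H^1(Y,\Z_2)$. Its dimension $d$ is the minimal number of generators of $P$, and $d=1$ gives the first statement.

If $d\ge2$, choose independent elements $\xi_1,\xi_2$. By (\ref{quad}) each coset of their span contributes $(\xi_1,\xi_2)$ to the sum. Thus $\sigma(L)=0$ for $d\ge3$, and $\sigma(L)=(\xi_1,\xi_2)$ for $d=2$. In the second case, writing the $\xi$'s additively,
$$(\xi_1,\xi_2)=\sum_k\big(\xi_1(a_k)\xi_2(b_k)+\xi_1(b_k)\xi_2(a_k)\big).$$
If $P$ is abelian, this is the reduction mod $2$ of the class of the covering, which gives the second statement.

If $d=2$ and $P$ is not abelian, choose a normal subgroup of $P$ of index two in $[P,P]$, and let $\bar P$ be the quotient. Its commutator subgroup is central of order two, generated by $\kappa$ say. The commutator is therefore a non-zero alternating form on the largest elementary abelian quotient $\Z_2^2$ of $\bar P$. There is only one such form, so in $\bar P$
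$$[a,b]=\kappa^{\xi_1(a)\xi_2(b)+\xi_1(b)\xi_2(a)}.$$
The relation $\prod[a_k,b_k]=1$ now shows that $(\xi_1,\xi_2)=0$.
\end{prf}

\begin{thm}\label{odd}
Suppose that all $m_j$ are odd, and let $P$ be a Sylow $2$-subgroup of $G$. If $\tilde G$ does not split then $L$ is even. If it splits, define $\theta$ by (\ref{desc}). Then:
\begin{enumerate}
\item if $P$ is trivial, $\sigma(L)=\sigma(\theta)+\sum_j(m_j^2-1)/8$;
\item if $P$ is cyclic and non-trivial, $\sigma(L)=\sigma(\theta)+\sigma(\theta\xi)$, where $\xi$ is the line bundle on $\Sigma$ defined by the unique character of $G$ of order two;
\item if $P$ is abelian of rank two, $L$ is odd if and only if the class of $S\rightarrow S/P$ generates $\Lambda^2P$;
\item in all other cases $L$ is even.
\end{enumerate}
\end{thm}

\begin{prf}
Restriction from $H^2(G,\Z_2)$ to $H^2(P,\Z_2)$ is injective, so $\tilde G$ splits if and only if $\tilde P$ does. Everything but the first two cases therefore follows from Proposition \ref{free}.

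\noindent 1. Let $G$ have odd order. No non-trivial irreducible representation is self-dual, so the regular representation can be written as $1\oplus U\oplus U^*$. Here $U$ contains $\dim\rho$ copies of one representation $\rho$ from each dual pair. In terms of the inner product of characters,
$$\dim H=\dim H^0(\Sigma,\theta)+\langle H,U\rangle+\langle H^*,U\rangle,$$
and so $\sigma(L)=\sigma(\theta)+\langle H-H^*,U\rangle$ mod $2$.

Write $m_j=2n_j+1$ and let $\chi_j$ be the character of $G_j$ on $K_{x_j}$. The character on $L_{x_j}$ is then $\chi_j^{-n_j}$. Put
$$f_j=-\frac1{m_j}\sum_{k=-n_j}^{n_j}k\chi_j^k.$$
This function vanishes at the identity, and multiplication by $1-\chi_j$ shows that it is equal to $\chi_j^{-n_j}/(1-\chi_j)$ elsewhere. So (\ref{lef}) says that $H-H^*=\sum_j\Ind_{G_j}^Gf_j$. If $u_{j,k}$ is the multiplicity of $\chi_j^k$ in $U$, Frobenius reciprocity gives
$$\langle H-H^*,U\rangle=-\sum_j\frac1{m_j}\sum_{k=1}^{n_j}k(u_{j,k}-u_{j,-k}).$$
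For $1\le k\le n_j$ the sum $u_{j,k}+u_{j,-k}=\vert G\vert/m_j$ is odd. The denominators are odd too, so mod $2$ the $j$th term is $1+2+\dots+n_j=(m_j^2-1)/8$.

\noindent 2. If $P$ is cyclic then, by Burnside's transfer theorem, $G$ has a normal subgroup $N$ of odd order with $G/N\cong P$. All stabilizers lie in $N$, so $S/N\rightarrow\Sigma$ is unramified with group $P$. The branch points of $S\rightarrow S/N$ fall into free orbits of $P$, so their total contribution to the formula of the first case is even. Hence $L$ has the same parity as the pull-back of $\theta$ to $S/N$, and Proposition \ref{free} applies.
\end{prf}

\begin{rmks}

\noindent 1. The first case is known from \cite{Ser}, where the parity of (\ref{desc}) is expressed through the second Stiefel--Whitney class of the permutation representation. The special role of Sylow subgroups with two generators is familiar from Kahn's work \cite{Kahn} on that class for the regular representation.

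\noindent 2. A holomorphic $1$-form with zeros of even order is the square of a section of a theta characteristic. If $G$ preserves the form, the lifts which preserve the section split $\tilde G$, and so all $m_j$ are odd. Theorem \ref{odd} thus gives the spin parity of a translation surface in terms of any group of translations.
\end{rmks}

\section{Counting odd characteristics}\label{count}
We can now find how many odd characteristics a given action preserves. Define $e$ by $\vert\Hom(G,\pm1)\vert=2^e$.

When all $m_j$ are odd, every odd invariant characteristic has the form (\ref{desc}). Two choices of $\theta$ give the same $L$ exactly when they differ by an element of $\Hom(G,\pm1)$. Of the $2^{2h}$ choices, $2^{h-1}(2^h-1)$ are odd, and for $\xi\ne0$ the function $\theta\mapsto\sigma(\theta)+\sigma(\theta\xi)$ is affine and non-constant by (\ref{quad}). So in the four cases of Theorem \ref{odd} the number is respectively
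$$2^{h-1}(2^h-(-1)^{\nu}),\qquad 2^{2h-2},\qquad 2^{2h-e}\ \mbox{or}\ 0,\qquad 0.$$
Here $\nu=\sum(m_j^2-1)/8$, and the alternative in the third case is decided by the class of the covering.

When some $m_j$ is even, fix an involution $t$ with a fixed point, and a set $\Phi$ of representatives for $\Hom(G,\mu)$ modulo squares. Call $(\varphi,w_1,\dots,w_r)$ {\it admissible} if $\varphi\in\Phi$ and the $w_j\in\mu$ satisfy
$$w_j^2=\varphi(c_j),\qquad w_j^{m_j}=-1,\qquad w_1\cdots w_r=(-1)^r.$$
If $m_j$ is even and $c_j^{m_j/2}$ is conjugate to $t$, define $\epsilon_j$ by $w_j^{m_j/2}=\epsilon_ji$. Otherwise put $\epsilon_j=0$.

\begin{prp}\label{number}
The number of odd invariant theta characteristics is $2^{2h-e}$ times the number of admissible data for which the right hand side of (\ref{par}) is odd.
\end{prp}

\begin{prf}
Let $L$ be odd and invariant. The characters $\psi$ of Proposition \ref{char} are permuted simply transitively by $\Hom(G,\mu)$, so exactly $2^e$ of them have $\varphi=\psi^2\in\Phi$. Twisting the action on $L$ by $\psi^{-1}$ gives a $G$-equivariant line bundle $M$ with $M^2\cong K\otimes\varphi^{-1}$. Conversely, each such $M$ comes from a unique pair $(L,\psi)$ with $L$ invariant.

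Put $w_j=\psi(\gamma_j)$. The first two conditions for admissibility hold, and $c_j$ acts on $M_{x_j}$ as $e^{\pi i/m_j}w_j^{-1}$. Take for $\tau$ the lift of $t$ with $\psi(\tau)=i$. It is not conjugate to its inverse, and the $\epsilon_j$ of Theorem \ref{even} are those just defined. It remains to see that the number of $M$ with given $\varphi$ and $w_j$ is $2^{2h}$ if $\prod w_j=(-1)^r$, and zero otherwise.

Every equivariant line bundle has the form $\pi^*F\otimes{\mathcal O}(\sum k_jD_j)$, where $D_j$ is the orbit of $x_j$. The element $c_j$ acts on its fibre as $e^{-2\pi ik_j/m_j}$, and its degree is $\vert G\vert(\deg F+\sum k_j/m_j)$. By the Riemann--Hurwitz formula
$$\frac{g-1}{\vert G\vert}=h-1+\frac r2-\sum_j\frac1{2m_j}.$$
So there is an equivariant bundle $M_0$ of degree $g-1$ with the prescribed actions on the fibres precisely when $\prod w_j=(-1)^r$. In that case $M_0^{-2}\otimes K\otimes\varphi^{-1}$ descends to a line bundle of degree zero on $\Sigma$. The solutions are $M=M_0\otimes\pi^*F$, where $F$ is one of its $2^{2h}$ square roots.
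\end{prf}

\begin{rmk}
For a hyperelliptic involution the admissible data are the vectors of $2g+2$ signs whose sum is divisible by $4$, and the odd ones have sum $4$ mod $8$. For $g=2$ there are twelve of these, giving the six odd characteristics.
\end{rmk}

\section{The Sylow $2$-subgroup}
We now ask which groups occur. Consider first a finite $2$-group of holomorphic automorphisms of an elliptic curve $E$. The translations in it form an abelian group $A$ of rank at most two, and the group is one of
$$A,\qquad A\rtimes\langle-1\rangle,\qquad A\rtimes\langle i\rangle.$$
In the first two cases any abelian $2$-group of rank at most two can occur. In the third, $E=\C/\Z[i]$ and $A\cong\Z[i]/(1+i)^n$ for some $n\ge0$.

To compare this with higher genus, let $P$ be a $2$-group preserving an odd characteristic $L$ on $S$. Take $\psi$ and $\varphi$ as in Proposition \ref{char} and put $A=\ker\varphi\subset P$. Then $A$ acts freely, so by Proposition \ref{free} it is abelian of rank at most two. The main step is the following.

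\begin{prp}\label{invert}
Every involution $t\in P\setminus A$ acts on $A$ by inversion.
\end{prp}

\begin{prf}
We apply Theorem \ref{even} to the subgroup $Q=A\rtimes\langle t\rangle$. Write $A$ additively, with $t$ acting by conjugation, and put
$$A^{\pm}=\ker(1\mp t),\qquad B=(1-t)A,\qquad N=A^-/B.$$
Then $B=[Q,Q]$, and $2N=0$. The involutions of $Q$ outside $A$ are the elements $at$ with $a\in A^-$. Their conjugacy classes are indexed by $N$, and each has a centralizer of order $2\vert A^+\vert$. Moreover
$$\vert N\vert=\frac{\vert A^-\vert\,\vert A^+\vert}{\vert A\vert}=\frac{\vert A^+\vert}{\vert(1+t)A\vert},$$
so $\vert N\vert$ divides $\vert A^+\vert$, and we have to prove that they are equal.

Since $A$ acts freely, all branch points of $S\rightarrow S/Q$ have order two. Give the $j$th one the sign $\epsilon_j$ defined by $\psi(\gamma_j)=\epsilon_ji$. For $\alpha\in N$, let $n_\alpha$ be the sum of the signs of those branch points for which $c_j$ is in the class $\alpha$.

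Each involution outside $A$ has a lift $\tau$ with $\psi(\tau)=i$. This satisfies $\tau^2=z$ and is not conjugate to $\tau^{-1}$. So (\ref{par}) applies to every class, and since $L$ is odd it gives
\begin{equation}
\vert A^+\vert\,n_\alpha\equiv4 \bmod 8\qquad\mbox{for all }\alpha\in N.
\label{each}
\end{equation}
In particular $\vert A^+\vert\le4$. If $\vert A^+\vert=1$ there is nothing to prove.

Suppose $\vert A^+\vert=2$, so that each $n_\alpha\equiv2$ mod $4$. The kernel of $\psi$ in $\tilde Q$ is a normal subgroup isomorphic to $A$. Dividing by it, $L$ descends to a theta characteristic on $S/A$ with an action of the lift $\tau$ of $t$. The fixed points of $t$ on $S/A$ correspond to the branch points of $S\rightarrow S/Q$, and $\tau$ acts at the $j$th one as $\epsilon_ji$. The first statement of Theorem \ref{even} now gives $\sum_\alpha n_\alpha\equiv0$ mod $4$. Hence $\vert N\vert$ is even, and so equal to $2$.

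Suppose $\vert A^+\vert=4$. Then each $n_\alpha$ is odd, so every class contains an odd number of the $c_j$. Take the relation (\ref{rel}) in $Q/B=A/B\times\langle t\rangle$. Its second component shows that $\vert N\vert$ is even, and its first that the elements of $N$ have sum zero. This is false in a group of order two, so $\vert N\vert=4$.
\end{prf}

\begin{thm}\label{class}
Let $G$ be a finite group with Sylow $2$-subgroup $P$. The following are equivalent:
\begin{enumerate}
\item $G$ acts faithfully on some compact connected Riemann surface, preserving an odd theta characteristic;
\item $P$ has a faithful holomorphic action on an elliptic curve $E$ such that its character on $H^0(E,K)$ extends to a character of $G$.
\end{enumerate}
If these hold and $G$ can be generated by $s\ge1$ elements, the surface may be taken to have genus $s\vert G\vert+1$.
\end{thm}

\begin{prf}
1. Suppose that $G$ preserves an odd characteristic. If $P$ is abelian of rank at most two, it acts on $E$ by translations, with trivial character. So assume that it is not. Take $\varphi:G\rightarrow\mu$ from Proposition \ref{char} and put $A=P\cap\ker\varphi$.

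By Proposition \ref{free}, $P$ does not act freely, so it contains an involution $t$ with a fixed point. This lies outside $A$, and so it inverts $A$ by Proposition \ref{invert}. It follows that every element of $tA=P\cap\varphi^{-1}(-1)$ is an involution which inverts $A$. If $\varphi(P)=\{\pm1\}$ then $P=A\rtimes\langle-1\rangle$ acts on $E$ with character $\varphi\vert_P$, as required.

Otherwise choose $c\in P$ with $\varphi(c)=i$. Then $c^2\in tA$, so $c$ has order four, and conjugation by $c$ makes $A$ into a $\Z[i]$-module. As such it is a sum of modules $\Z[i]/(1+i)^n$, and one of these has rank two as an abelian group unless $n\le1$. So either $A$ is a cyclic module, or $A=\Z_2^2$ and $c$ acts trivially.

The second possibility cannot occur. For let $a$ be a non-trivial element of $A$, and consider the involution $ac^2$ in the group $A\times\langle c\rangle$ of order $16$. Since $\varphi(ac^2)=-1$, its lifts have square $z$ and are not conjugate. It is not a square in this group, so any stabilizer which contains it has order two. The right hand side of (\ref{par}) is then $2\sum\epsilon_j$, which is even.

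Hence $A\cong\Z[i]/(1+i)^n$. If $\varphi(P)$ has order four, then $P=A\rtimes\langle i\rangle$ acts on $\C/\Z[i]$ with character $\varphi^{\pm1}\vert_P$, and we are done.

If $\varphi(P)$ has order eight or more, we may choose $c$ to be the square of an element of $P$. That element commutes with $c$, so it acts on the cyclic module $A$ as multiplication by some $w$ with $w^2=i$. But $i$ is not a square in $\Z[i]/(1+i)^2$, so $n\le1$. Then $A$ is central of order at most two with cyclic quotient. So $P$ is abelian of rank at most two, contrary to our assumption.

\noindent 2. Conversely, let $P$ act on $E$ and let $\varphi:G\rightarrow\C^*$ extend its character on $H^0(E,K)$. Define
$$\tilde G=\{(u,w)\in G\times\C^*:w^2=\varphi(u)\}$$
and let $\tilde P$ be the inverse image of $P$. The formula $(u,w)(x,v)=(ux,wv)$ lifts the action of $P$ to the trivial theta characteristic $E\times\C$. Now form
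$$S_0=G\times_PE,\qquad L_0=\tilde G\times_{\tilde P}(E\times\C).$$
This is a disconnected spin surface with an action of $\tilde G$. It has an odd number of components, each of which is odd, so its spin cobordism invariant is $1$.

Let $u_1,\dots,u_s$ generate $G$. Choose points $p_1,p_1',\dots,p_s,p_s'\in E$ which lie in distinct free orbits of $P$. For each $k$, remove small discs around $p_k$ and $u_kp_k'$ and join the boundaries by a tube, respecting orientations. Extend the spin structure over this surgery. The orbits are free, so we can transport both the tube and its spin structure by $\tilde G$.

The result is a closed oriented surface $S$ with a faithful action of $G$ and an invariant spin structure, and it is spin cobordant to $S_0$. It is connected because the $u_k$ generate $G$, and its Euler characteristic is $-2s\vert G\vert$. Finally choose a $G$-invariant conformal structure. The spin structure becomes an invariant theta characteristic, which is odd by cobordism invariance.
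\end{prf}

If $G$ has no subgroup of index two, the character of $P$ in the theorem must be trivial, and so $P$ acts by translations.

\begin{cor}
A finite group with no subgroup of index two preserves an odd theta characteristic on some surface if and only if its Sylow $2$-subgroup is abelian of rank at most two. The nonabelian simple groups with this property are the groups $PSL(2,q)$ with $q>3$ and $q\equiv\pm3$ mod $8$.
\end{cor}

\begin{prf}
Only the last sentence needs comment. By Walter's theorem \cite{Wal}, a nonabelian simple group with abelian Sylow $2$-subgroup is one of the stated groups, or is $PSL(2,2^n)$, or has Sylow $2$-subgroup $\Z_2^3$. The Sylow $2$-subgroups in the first two cases are $\Z_2^2$ and $\Z_2^n$, and $PSL(2,4)\cong PSL(2,5)$.
\end{prf}

\begin{rmks}

\noindent 1. Neither $\Z_2^4$ nor the quaternion group acts faithfully on an elliptic curve, so no group containing one of them preserves an odd characteristic. The group $S_4$ shows that the condition on the character is needed. Its dihedral Sylow subgroup acts on $E$, but the translations then form a cyclic group of order four, whereas the kernel of the sign character is $\Z_2^2$.

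\noindent 2. Starting from $G\times S^2$ instead of $S_0$, the same surgery shows that every finite group preserves an even characteristic on some surface.

\noindent 3. By Kerckhoff's theorem \cite{Ker}, a finite group of mapping classes is realized by automorphisms of a conformal structure. So Theorem \ref{class} also lists the finite groups which embed, for some genus $g>1$, in the stabilizer of an odd spin structure in the mapping class group.

\noindent 4. On a smooth plane curve of odd degree $d$ the characteristic ${\mathcal O}((d-3)/2)$ has $(d^2-1)/8$ sections. The theorem therefore restricts the projective automorphisms of every such curve with $d\equiv\pm3$ mod $8$.
\end{rmks}

\section{The Hurwitz bound}
Proposition \ref{char} also restricts the branching. Let $2^a$ be the highest power of $2$ which divides any of the $m_j$.

\begin{prp}\label{sig}
If $a>0$ and the number of $m_j$ divisible by $2^a$ is odd, then every invariant theta characteristic is even.
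\end{prp}

\begin{prf}
Suppose there is an odd one, and take $\varphi$ from Proposition \ref{char}. Each $\varphi(c_j)$ is a $2^a$th root of unity, and it is primitive exactly when $2^a$ divides $m_j$. Raising the relation $\prod\varphi(c_j)=1$ to the power $2^{a-1}$ shows that this happens an even number of times.
\end{prf}

This is the criterion of \cite{DH}, with no hypothesis on $G$ or on the genus of $\Sigma$. It applies to the branching $(2,3,7)$, so an invariant characteristic on any Hurwitz curve is even.

\begin{thm}\label{bound}
On a surface of genus $g>1$, the group of automorphisms which preserve an odd theta characteristic has order at most $30(g-1)$. Equality is attained for infinitely many $g$.
\end{thm}

\begin{prf}
We have $2g-2=\vert G\vert\,\delta$, where $\delta=2h-2+\sum(1-1/m_j)>0$. If $h>0$ or $r>3$ then $\delta\ge1/6$. For $h=0$ and $r=3$, the only triples with $\delta<1/15$ are
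$$(2,3,7),\qquad(2,3,8),\qquad(2,4,5),\qquad(2,3,9).$$
Proposition \ref{sig} excludes all four. So $\vert G\vert\le30(g-1)$, with equality only for the triple $(2,3,10)$.

The hyperelliptic curve $S$ of genus $5$ branched over the vertices of an icosahedron has $120$ automorphisms. The square of its hyperelliptic line bundle is an invariant theta characteristic $L$ with three sections, so $S$ attains the bound.

To obtain more examples we use Macbeath's coverings \cite{Mac}. For odd $n$, let $S_n\rightarrow S$ be the unramified covering with group $H_1(S,\Z_n)$. All automorphisms of $S$ lift, giving a group of order $120n^{10}$ on a surface of genus $4n^{10}+1$. This group preserves the pull-back of $L$, which is odd by the first case of Theorem \ref{odd}.
\end{prf}

\begin{rmk}
Proposition \ref{number} identifies all the extremal actions. For $(m_1,m_2,m_3)=(2,3,10)$ and $h=0$, admissible data exist precisely when $G$ has a subgroup of index two. There are then two of them, with $w_2=-1$ and $w_1=-w_3=\pm i$. Taking $t=c_1$, the right hand side of (\ref{par}) is $\pm\vert C(c_1)\vert/10$ if $c_1$ is conjugate to $c_3^5$, and $\pm\vert C(c_1)\vert/8$ if it is not. There is an odd invariant characteristic exactly when this number is odd, and it is then unique. For the icosahedral curve $G=\Z_2\times A_5$, the element $c_3^5$ is central and $C(c_1)$ has order $8$, in agreement with the count of sections above.
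\end{rmk}

\begin{thebibliography}{99}
\bibitem{At}
M.F.Atiyah, Riemann surfaces and spin structures, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 4} (1971), 47--62.

\bibitem{AB}
M.F.Atiyah \& R.Bott, A Lefschetz fixed point formula for elliptic complexes II. Applications, {\it Ann. of Math.} {\bf 88} (1968), 451--491.

\bibitem{Beau}
A.Beauville, Vanishing thetanulls on curves with involutions, {\it Rend. Circ. Mat. Palermo} {\bf 62} (2013), 61--66.

\bibitem{BD}
H.W.Braden \& L.Disney-Hogg, Orbits of theta characteristics, {\it Experimental Mathematics} (2025), 1--50.

\bibitem{BrD}
S.A.Broughton \& L.Disney-Hogg, Explicit homology representation for finite groups acting on Riemann surfaces, arXiv 2606.13922.

\bibitem{DH}
L.Disney-Hogg, The parity of invariant characteristics, arXiv 2606.20938.

\bibitem{Dol}
I.V.Dolgachev, Invariant stable bundles over modular curves $X(p)$, in ``Recent progress in algebra'', Amer. Math. Soc., Providence (1999), 65--99.

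\bibitem{Kahn}
B.Kahn, The total Stiefel--Whitney class of a regular representation, {\it J. Algebra} {\bf 144} (1991), 214--247.

\bibitem{KS}
S.Kallel \& D.Sjerve, Invariant spin structures on Riemann surfaces, {\it Ann. Fac. Sci. Toulouse} {\bf 19} (2010), 457--477.

\bibitem{Ker}
S.P.Kerckhoff, The Nielsen realization problem, {\it Ann. of Math.} {\bf 117} (1983), 235--265.

\bibitem{Mac}
A.M.Macbeath, On a theorem of Hurwitz, {\it Proc. Glasgow Math. Assoc.} {\bf 5} (1961), 90--96.

\bibitem{Mum}
D.Mumford, Theta characteristics of an algebraic curve, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 4} (1971), 181--192.

\bibitem{Ser}
J.-P.Serre, Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques, {\it C. R. Acad. Sci. Paris} {\bf 311} (1990), 547--552.

\bibitem{Wal}
J.H.Walter, The characterization of finite groups with abelian Sylow $2$-subgroups, {\it Ann. of Math.} {\bf 89} (1969), 405--514.
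\end{thebibliography}
\end{document}
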